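# Extending spaces of functions with prescribed graph dimension: universality and undecidability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fix 1 < s ≤ 2. Liu, Zhang and Shi asked when a vector space of continuous functions, all of whose nonzero elements have graphs of dimension s, can be enlarged to one of prescribed Hamel dimension. We show that for Hausdorff dimension and for lower box dimension the answer is independent of ZFC. Every space of countable dimension extends, but the statement that every space of dimension ℵ₁ extends is undecidable, even assuming 𝔠 = ℵ₂. In contrast, for Hausdorff dimension every closed space has a proper closed extension containing an isometric copy of every separable Banach space. We also settle the spaceability problem for lower box dimension.

## 1. Introduction

Let $\mathcal C=C[0,1]$, with real scalars, and put $d=s-1$. We write $\dim_H f$, $\underline{\dim}_B f$ and $\overline{\dim}_B f$ for the Hausdorff, lower box and upper box dimensions of the graph $G_f$. Let $H_s$, $\underline B_s$ and $\overline B_s$ be the sets of $f\in\mathcal C$ for which the respective dimension equals $s$.

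A vector subspace $E$ *lies in* a set $\mathcal A$ if $E\setminus\{0\}\subset\mathcal A$. For cardinals $\alpha<\beta$, the set $\mathcal A$ is *$(\alpha,\beta)$-lineable* if some $\alpha$-dimensional subspace lies in $\mathcal A$, and every such subspace is contained in a $\beta$-dimensional one lying in $\mathcal A$. It is *$(\alpha,\beta)$-spaceable* if the larger space can always be chosen closed.

Liu, Zhang and Shi [LZS, Question 5] asked which of these properties hold for $H_s$, $\underline B_s$ and $\overline B_s$. The best previous results are as follows.

* Bonilla, Muñoz-Fernández, Prado-Bassas and Seoane-Sepúlveda [BMPS] found a closed infinite-dimensional subspace lying in $H_s$.
* Liu, Shi and Zhang [LSZ] proved $(n,\mathfrak c)$-spaceability of $\overline B_s$ for all finite $n$, and of $H_s$ for $n=1,2$. Liu and Shi [LS] treated intersections of these classes.
* Pellegrino and Raposo [PR] proved that every finite-dimensional subspace lying in $H_s$ extends to a copy of $c_0$ lying in $H_s$. They left open the lower box case, [LSZ, Question 3.20].
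* None of the three sets is $(\alpha,\beta)$-spaceable for infinite $\alpha$ [LSZ, Corollary 2.11].

The last obstruction arises only because the initial space need not be closed. It says nothing about algebraic extensions. Nor does it concern closed initial spaces, a variant proposed in [FPRR, Remark 2.5]. We treat both problems.

Recall that the bounding number $\mathfrak b$ is the least size of a subset of $\mathbb N^{\mathbb N}$ that no single function eventually dominates. Always $\aleph_1\le\mathfrak b\le\mathfrak c$, and Martin's axiom implies $\mathfrak b=\mathfrak c$.

**Theorem 1.** *Let $E\subset\mathcal C$ be any subspace with $\dim E<\mathfrak b$. There is a linear isometry $T:\mathcal C\to\mathcal C$ such that, for each of the three graph dimensions $D$,*
$$D(Tf+e)=\max\{s,D(e)\}\qquad(f\ne0,\ e\in E).$$
*Consequently, for $1\le\alpha<\beta\le\mathfrak c$:*

1. *each of $H_s,\underline B_s,\overline B_s$ is $(\alpha,\beta)$-spaceable if and only if $\alpha$ is finite and $\beta$ is finite or equal to $\mathfrak c$;*
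2. *$H_s$ and $\underline B_s$ are $(\alpha,\beta)$-lineable whenever $\alpha<\mathfrak b$;*
3. *$\overline B_s$ is always $(\alpha,\beta)$-lineable.*

The case $E=\{0\}$ is an analogue for graph dimension of Rodríguez-Piazza's theorem on nowhere differentiable functions [RP].

**Theorem 2.** *Every closed subspace $E$ lying in $H_s$ is contained in a closed subspace $E'$ lying in $H_s$ such that $E'/E$ is infinite-dimensional and $E'$ contains an isometric copy of every separable Banach space.*

Our main result shows that the restriction on $\alpha$ in Theorem 1(2) cannot be dropped. It uses the axiom $\mathrm{CPA}^{\rm game}_{\rm cube}$, recalled in Section 5, which holds in the iterated Sacks model and includes $\mathfrak c=\aleph_2$.

**Theorem 3.** *Let $\mathcal A$ be $H_s$ or $\underline B_s$. Under $\mathrm{CPA}^{\rm game}_{\rm cube}$ there is a subspace of dimension $\aleph_1$ that is maximal among the subspaces lying in $\mathcal A$. Hence, if ZFC is consistent, the statement "$\mathcal A$ is $(\aleph_1,\mathfrak c)$-lineable" is independent of ZFC $+\ \mathfrak c=\aleph_2$.*

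In the terminology of [CGPS], the maximal lineability number of $\mathcal A$ is at least $\mathfrak b$ and is consistently smaller than $\mathfrak c$. An undecidable lineability statement was known for Sierpiński–Zygmund functions in $\mathbb R^{\mathbb R}$ [GS]. Here the sets are Borel subsets of a separable Banach space.

## 2. Notation

The content $\mathcal H^\tau_\infty(X)$ is the infimum of $\sum r_i^\tau$ over covers of $X$ by open balls of radii $r_i$. For a closed interval $I$, the map $f\mapsto\mathcal H^\tau_\infty(G_{f|I})$ is upper semicontinuous, because an open cover of a graph also covers nearby graphs.

A measure is *$\gamma$-Frostman* if balls of radius $r$ have mass at most $Cr^\gamma$. Adding a Lipschitz function changes none of the graph dimensions.

Let $V_m(f)$ be the sum of the oscillations of $f$ over the closed dyadic intervals of length $2^{-m}$. This seminorm increases with $m$. It is bounded by $2^{m+1}\|f\|$ and by the total variation of $f$. Counting squares gives
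$$\underline{\dim}_B f=1+\liminf_m \frac{\log_2(1+V_m(f))}{m},$$
and the same formula with $\limsup$ gives $\overline{\dim}_B f$. These remarks show that our three sets are Borel.

Fix $N\subset\mathbb N$ of density $d$ with infinite complement, and put
$$K=\Big\{\sum_{i\in N}x_i2^{-i}:x_i\in\{0,1\}\Big\}.$$
The digits $x_i$ are well-defined continuous functions on $K$. Fixing the digits up to $m$ defines a *cylinder of generation $m$*. There are $N_m=2^{|N\cap[1,m]|}=2^{dm+o(m)}$ of these, lying in distinct dyadic intervals. The coin-tossing measure $\mu_0$ on $K$ is $\gamma$-Frostman for every $\gamma<d$.

As in [LSZ, PR], we extend each $u\in C(K)$ affinely across the gaps of $K$, and by a constant to the right of $K$. The dyadic intervals containing no cylinder form at most $N_m$ runs, on each of which $u$ is affine. Hence
$$V_m(u)\le4\|u\|N_m.\tag{1}$$

## 3. Proof of Theorem 1

Apply the definition of $\mathfrak b$ to the moduli of continuity of a basis of $E$. This gives integers $n(k)\ge k$ such that each $e\in E$ has oscillation $O(2^{-k})$ on intervals of length $2^{-n(k)}$.

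Let $i_0=\min N$. For $k,l\ge1$ choose pairwise disjoint sets $\Delta_{k,l}\subset N$ with $k$ elements, all larger than $\max\{n(k),i_0\}$. Let $u_{k,l}(x)\in[0,1)$ be the number whose $k$ binary digits are $x_i$, $i\in\Delta_{k,l}$. Let $(q_l)$ be dense in $[0,1]$, and let $\varphi$ map $\{x\in K:x_{i_0}=1\}$ continuously onto $[0,1]$. On $K$ define
$$Tf=\begin{cases}\frac12\sum_{k,l}2^{-l}k^{-2}f(q_l)u_{k,l}&\text{where }x_{i_0}=0,\\ f\circ\varphi&\text{where }x_{i_0}=1,\end{cases}$$
and extend affinely. Then $T$ is a linear isometry.

Fix $e\in E$, $f\neq0$, and $l$ with $f(q_l)\ne0$. Fix all digits outside $\Delta_{k,l}$, with $x_{i_0}=0$. On the resulting $2^k$ points, $e$ varies by $O(2^{-k})$, while $Tf$ runs through an arithmetic progression with step comparable to $k^{-2}2^{-k}$. So only $O(k^2)$ of these points are sent by $Tf+e$ into a given interval of length $2^{-k}$.

The lift of $\mu_0|_{\{x_{i_0}=0\}}$ to the graph therefore gives mass $O(k^22^{-k}/N_k)=2^{-sk+o(k)}$ to each dyadic square of side $2^{-k}$. Thus $D(Tf+e)\ge\dim_H(Tf+e)\ge s$.

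Also, $D(h\pm Tf)\le\max\{s,D(h)\}$ for every $h\in\mathcal C$. For the box dimensions this follows from (1). For Hausdorff dimension it follows from countable stability and $\dim_H(K\times\mathbb R)=s$. Taking $h=e$ and $h=Tf+e$ proves the formula.

If $E$ lies in one of the three sets, so does $E\oplus T\mathcal C$, which has dimension $\mathfrak c$ and is closed when $\dim E<\infty$. Passing to intermediate subspaces proves part 2 and the positive half of part 1. The negative half follows from [LSZ, Corollary 2.11] and the fact that infinite-dimensional separable Banach spaces have dimension $\mathfrak c$.

Part 3 is linear algebra. The sets $Z=\{\overline{\dim}_B<s\}$ and $\{\overline{\dim}_B\le s\}$ are vector spaces. Let $E$ and $Y$ lie in $\overline B_s$, with $\dim E=\alpha<\mathfrak c=\dim Y$. Since $Y\cap Z=\{0\}$, the space $Y\cap(E+Z)$ has dimension at most $\alpha$. If $Y'$ is an algebraic complement of it in $Y$, then $E\oplus Y'$ has dimension $\mathfrak c$ and lies in $\overline B_s$. ∎

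## 4. Proof of Theorem 2

We use two classical results.

* **Rosenthal** [Ro]. If the adjoint of a bounded operator from $\mathcal C$ into a Banach space has nonseparable range, then the operator is bounded below on a subspace isometric to $\mathcal C$.
* **Bishop, Michael–Pełczyński** [Bi, MP]. Let $E\subset\mathcal C$ be a closed subspace and $X\subset[0,1]$ a closed set. If every measure annihilating $E$ vanishes on all Borel subsets of $X$, there is a linear extension operator $C(X)\to E$ of norm one.

We may assume $E\ne\{0\}$.

**Localization.** For $1<\tau<s$, call a closed interval $I$ *$\tau$-rich* if $\mathcal H^\tau_\infty(G_{h|I})>0$ for all $h$ in some ball of $E$. The interval $[0,1]$ is $\tau$-rich.

The sets $\{h\in E:\mathcal H^\tau_\infty(G_{h|I})\ge1/k\}$ are closed. So by Baire's theorem, if countably many closed intervals cover all but finitely many points of a $\tau$-rich interval, one of them is $\tau$-rich.

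By compactness, there is a point $x_*$ all of whose closed interval neighbourhoods are $\tau$-rich for every $\tau<s$. Fix $1<\tau_n\uparrow s$. Applying the covering property to punctured neighbourhoods of $x_*$, we find disjoint closed intervals $J_0,J_1,\dots$ converging to $x_*$ and not containing it, such that the interior of $J_n$ contains a $\tau_n$-rich interval $I_n$. Let $B(h_n,\rho_n)\subset E$ be a ball witnessing this.

**An operator that no element of $E$ can cancel.** By the Weierstrass theorem, choose $v_n\in\mathcal C$ supported in $J_n$, with $\|v_n\|\le2^{-n}$, such that $v_n-(n/\rho_n)h_n$ is a polynomial on $I_n$ and $v_n$ is affine on each component of $J_n\setminus I_n$. Let $(q_n)$ list each rational of $[0,1]$ infinitely often, and put
$$Sf=\sum_{n\ge1}f(q_n)v_n .$$
We claim that
$$Sf+e\in H_s\qquad(f\ne0,\ e\in E).\tag{2}$$
Choose a rational $q$ with $\lambda=f(q)\ne0$. If $q_n=q$, then on $I_n$ the function $Sf+e$ differs by a polynomial from
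$$\frac{\lambda n}{\rho_n}\Big(h_n+\frac{\rho_n}{\lambda n}e\Big).$$
For large $n$ the bracket belongs to $B(h_n,\rho_n)$, so $\dim_H(Sf+e)\ge\tau_n$. Conversely, $[0,1]\setminus\{x_*\}$ is a countable union of intervals on each of which $Sf+e$ is an element of $E$ plus a polynomial. This proves (2).

Call $z\in\mathcal C$ *neutral* if it is locally Lipschitz outside a closed set of Hausdorff dimension zero. Adding a neutral function does not change $\dim_H$. Let $Q:\mathcal C\to\mathcal C/E$ be the quotient map.

Suppose $Q$ is bounded below on a closed space $Z$ of neutral functions. For small $\varepsilon>0$, the operator $Q(1+\varepsilon S)$ is also bounded below on $Z$. By (2),
$$E\oplus(1+\varepsilon S)Z\ \text{ is closed and lies in }H_s.\tag{3}$$

**Infinite codimension.** For each $n$ there is a Lipschitz function $z_n$ supported in $J_n$ with $\|z_n\|\le1$ and $\|Qz_n\|\ge1/2$. Otherwise, each element of the unit ball of $C(I_n)$ would be within $2/3$ of the restriction of an element of $E$ of norm at most $2$. By iteration, the restriction map $E\to C(I_n)$ would be onto, hence open. Some element of $B(h_n,\rho_n)$ would then be a polynomial on $I_n$, contradicting $\tau_n>1$.

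The sequence $(Qz_n)$ is weakly null and bounded away from zero, so it has a basic subsequence. Along this subsequence,
$$\Big\|\sum a_nQz_n\Big\|\ge c\max|a_n|\ge c\Big\|\sum a_nz_n\Big\|$$
for some $c>0$. The closed span of these $z_n$ consists of neutral functions, so (3) gives an extension of infinite codimension.

**Universality.** Take a Cantor set $K_0$ of dimension zero in the interior of $J_0$. Take a continuous nondecreasing surjection $\varphi:[0,1]\to[0,1]$ that is locally constant off $K_0$. Take a Lipschitz function $0\le\chi\le1$ supported in $J_0$ and equal to $1$ on $K_0$. Then $\Phi f=\chi\cdot(f\circ\varphi)$ is an isometry whose values are neutral. The range of $(Q\Phi)^*$ consists of the measures $\varphi_\#(\chi\nu)$ with $\nu\in E^\perp$.

If this range is nonseparable, Rosenthal's theorem gives $Z\subset\Phi\mathcal C$, isometric to $\mathcal C$, to which (3) applies. For $z\in Z$, the functions $z$ and $Sz$ have disjoint supports, so $1+\varepsilon S$ is an isometry on $Z$.

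If the range is separable, all its elements are absolutely continuous with respect to one finite measure. Choose a Cantor set that is null for this measure and avoids the countably many values of $\varphi$ on the gaps of $K_0$. Its preimage $X$ is a Cantor subset of $K_0$ on which $\varphi$ is injective. Hence every $\nu\in E^\perp$ vanishes on the Borel subsets of $X$. So $E$ already contains $C(X)$, and therefore $\mathcal C$, isometrically.

Apply the two extensions in succession and use the Banach–Mazur theorem. ∎

## 5. Theorem 3: the set-theoretic reduction

### The axiom

A *cube* is a product $\prod_{i\in\mathbb N}P_i$ of nonempty perfect subsets of $2^{\mathbb N}$. Every nonmeagre subset of a cube with the Baire property contains a subcube [CP, Chapter 1].

Consider the following game of length $\omega_1$. At each stage, Player I plays a continuous map from a cube into $\mathcal C$ that is injective or constant. Player II answers with a subcube of its domain. Player I wins if the images of these subcubes cover $\mathcal C$.

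The axiom $\mathrm{CPA}^{\rm game}_{\rm cube}$ says that $\mathfrak c=\aleph_2$ and that Player II has no winning strategy, with any perfect Polish space in the role of $\mathcal C$. It holds in the iterated Sacks model [CMP, CP]. Our use of the game follows the pattern of [CP].

### Good pairs

Let $\mathcal A$ be $H_s$ or $\underline B_s$. A subspace $E$ *catches* $g$ if $g+E\not\subset\mathcal A$. A subspace that lies in $\mathcal A$ and catches every $g$ is maximal.

Call a set *f-compact* if it is a compact subset of a finite-dimensional subspace. For an odd prime $p$, put
$$\delta=p^{-3},\qquad \ell=4p^2\delta=4/p.$$
An *arc* is a set $y+[0,\delta]+\ell\mathbb Z$. For a cylinder $I$ of generation $p$, let $\mu_I$ be the normalized restriction of $\mu_0$ to $I$. Define
$$\Gamma_p(u)=\sup_{I}\ \sup_{\text{arcs }J}\mu_I\{x:u(x)\in J\}.$$

A pair $(E,A)$ is *good* if $E$ is a subspace of at most countable dimension lying in $\mathcal A$, and $A$ is an infinite set of odd primes. When $\mathcal A=H_s$ we also require
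$$\Gamma_p(e)=o(p^{-2}\log p)\quad\text{as }p\to\infty\text{ in }A,\tag{4}$$
uniformly on f-compact subsets of $E\setminus\{0\}$.

**Proposition 4.** *Let $(E,A)$ be good and let $c\mapsto g_c$ be a continuous map from a cube into $\mathcal C$. There is a good pair $(E',A')$, with $E\subset E'$ and $A'\subset A$, such that $E'$ catches $g_c$ for all $c$ in some subcube.*

**Proof of Theorem 3.** Player II maintains good pairs $(E_\xi,A_\xi)$, starting from $\{0\}$ and all odd primes. The spaces increase, and the sets of primes decrease modulo finite sets.

At stage $\xi$, she takes the union of the earlier spaces and an infinite set almost contained in all the earlier sets. This pair is good. She then answers according to Proposition 4.

This strategy is not winning. Hence, in some play, $\bigcup_{\xi<\omega_1}E_\xi$ catches every function. This space lies in $\mathcal A$, is maximal, and has dimension at most $\aleph_1$. By Theorem 1 its dimension is exactly $\aleph_1$.

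On the other hand, under Martin's axiom and $\mathfrak c=\aleph_2$, Theorem 1 gives $(\aleph_1,\mathfrak c)$-lineability. ∎

### Common setup for Proposition 4

The set of $c$ such that $E$ catches $g_c$ is analytic, so it has the Baire property. If it contains a subcube, we are done. Otherwise, after passing to a subcube, we may assume
$$g_c+E\subset\mathcal A\quad\text{for every }c.\tag{5}$$

For $\Lambda,y\in\mathbb R^2$ write $\Lambda y=\Lambda_1y_1+\Lambda_2y_2$, and put $L_t=(1,t)$. We will construct $F=(F_1,F_2)\in\mathcal C^2$ and a compact set $\mathcal Z$ of pairs $(c,t)$, projecting onto a subcube, such that

* **(F1)** $\Lambda F+e\in\mathcal A$ for all $\Lambda\ne0$ and $e\in E$;
* **(F2)** $L_tF-g_c\notin\mathcal A$ for all $(c,t)\in\mathcal Z$.

Then $E'=E\oplus\operatorname{span}\{F_1,F_2\}$ is as required, provided that (4) is preserved in the Hausdorff case.

Write $E$ as an increasing union of finite-dimensional spaces $E^{(k)}$, and put
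$$\mathcal E_k=\{e\in E^{(k)}:1/k\le\|e\|\le k\},$$
$$\mathcal K_k=\{(\Lambda,e)\in\mathbb R^2\times E^{(k)}:1/k\le|\Lambda|+\|e\|\le k\}.$$

The set $\mathcal Z$ is built in stages. At each stage we have a finite product set $\prod_iD_i$ of points of the cube, carrying distinct *labels* $t\in(0,1)$. The resulting pairs $(c,t)$ are called *marked*. We start with one pair.

Each stage ends with a *splitting*. We choose a coordinate $i$, each coordinate being chosen infinitely often, and add to $D_i$ a new point close to each old one. Every new point of the product is close to an old point, its *parent*, and receives a new label close to the parent's label.

Let $\mathcal Z$ be the closure of the set of all pairs ever marked, and let $\mathcal T$ be the closure of the set of labels. If the displacements tend to zero, $\mathcal Z$ projects onto a subcube. Moreover, by making later displacements small enough, we have:

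> **(Z)** An open condition satisfied by all pairs marked at some stage can be imposed on all of $\mathcal Z$.

## 6. Proposition 4 for lower box dimension

For $i\in N$, let $\chi_i$ be the affine extension of the digit $x_i$. It is Lipschitz, and $V_m(\chi_i)\le4N_{\min(i,m)}$.

At each stage we perform one step for each marked pair. Number all steps consecutively. Step $n$ treats a pair $(c_n,t_n)$, and we put $g_n=g_{c_n}$. Choose $0<\kappa_n\le1/n$ smaller than the distance between any two current labels. We will take
$$F=\sum_n\Big[(w_n,0)+a_n(\chi_{j_n},\chi_{j_n'})+b_n\chi_{i_n}\cdot(-t_n,1)\Big].$$
Write $W_n=\sum_{k\le n}w_k$ and $W=\sum_kw_k$.

Start with $a_1=b_1=1$ and $i_0=0$. Given $0<b_n\le a_n$, put $\theta_n=\kappa_nb_n/n$ and proceed as follows.

1. Choose a polynomial $R_n$ with $\|g_n-R_n\|\le b_n$.
2. Choose consecutive elements $j_n<j_n'$ of $N$, with $j_n>i_{n-1}$ so large that:
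   * $2^{-j_n/n}\le\kappa_nb_n$;
   * the total variations of $R_n$ and of all earlier terms of $F$ sum to at most $a_nN_{j_n}$;
   * $W_{n-1}+g_n-R_n$ and every $e\in\mathcal E_n$ oscillate by at most $\theta_n$ on intervals of length $2^{-j_n}$.
3. Put $a_{n+1}=2^{-nj_n}$ and $M_n=n^2j_n$. Choose $i_n\in N$ larger than $M_n$ and $j_n'$.
4. Put $w_n=R_n'-R_n$, where $R'_n$ is a polynomial with $\|g_n-R_n'\|\le\min\{2^{-M_n},\theta_n\}$. Thus $\|w_n\|\le2b_n$.
5. Require the later $b_k$ to be so small that $\sum_{k>n}b_k\le\min\{2^{-M_n},\theta_n\}$, and that each $(\Lambda,e)\in\mathcal K_n$ has some $m\ge n$ with $V_m(\Lambda_1W+e)<2^{m(d+1/n)}$.

The last requirement can be met by compactness, since $W_n$ is Lipschitz and $\underline{\dim}_Be\le s$. Together with (1), it gives $\underline{\dim}_B(\Lambda F+e)\le s$ for all $\Lambda$ and $e$.

By (Z), we arrange that for every $(c,t)\in\mathcal Z$ and every $n$,
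$$|t-t_n|>\kappa_n\qquad\text{or}\qquad|t-t_n|+\|g_c-g_n\|<2^{-M_n},\tag{6}$$
and that the second alternative occurs in every stage.

Fix $h=\Lambda F+e$ with $\Lambda\neq0$, and let $n$ be large. The function $\Lambda_1W+e$ oscillates by $O(\theta_n)$ on intervals of length $2^{-j_n}$. Let $i\in\{j_n,j_n',i_n\}$. Flipping the $i$-th digit of a point of $K$ changes $\chi_i$ by $1$ and changes no other digit function. So if the coefficient $\lambda$ of $\chi_i$ in $h$ is at least a fixed multiple of $\kappa_nb_n$ in modulus, then $h$ oscillates by at least $|\lambda|/2$ on every cylinder of generation less than $i$. Since $V_m$ increases with $m$,
$$V_m(h)\ge\tfrac14|\lambda|N_{\min(i,m)}\quad\text{for all }m.\tag{7}$$

We show that $V_m(h)\ge2^{dm-o(m)}$. For $M_{n-1}\le m\le j_n$, apply (7) to $j_n$ or $j_n'$, using $a_n\ge2^{-m/(n-1)}$.

Now let $j_n\le m\le M_n$. If $|\Lambda_2-t_n\Lambda_1|\ge\kappa_n$, apply (7) to $i_n$, using $\kappa_nb_n\ge2^{-m/n}$. This covers all large $n$ unless $\Lambda$ is a multiple of some $L_t$ with $t\in\mathcal T$.

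It remains to treat $\Lambda=L_t$, where $(c,t)\in\mathcal Z$ and the second alternative of (6) holds. Put $z=L_tF-g_c$. Up to a uniform error $O(2^{-M_n})$, this function is the sum of $-R_n$, the contributions of the steps before $n$, and
$$a_n(\chi_{j_n}+t\chi_{j_n'})+a_{n+1}(\chi_{j_{n+1}}+t\chi_{j'_{n+1}}).$$
Hence
$$V_m(z)\le C(a_nN_{j_n}+a_{n+1}N_m+1)\qquad(j_n\le m\le M_n).\tag{8}$$
By (7), applied to $j_n$ and $j_{n+1}$, the right side is $O(V_m(h)+1)$. Since $g_c+e=h-z$, we obtain $V_m(g_c+e)=O(V_m(h)+1)$. The required lower bound now follows from (5). This proves (F1).

Finally, at $m=nj_n$, inequality (8) gives $V_m(z)=O(2^{m/n})$. This happens for infinitely many $n$, so $\underline{\dim}_Bz=1$. This proves (F2). ∎

## 7. Proposition 4 for Hausdorff dimension

A lower bound for Hausdorff dimension needs one measure that works at all scales, so the argument of Section 6 does not apply. Instead we repeatedly force $L_tF-g_c$ to take its values near a periodic Sidon set, which lowers its dimension. Convolution with a Sidon set turns half of the maximal entropy into full entropy. This preserves the dimension of $L_tF+e$ for all but one $e$, and the exceptional $e$ is handled by a Frostman measure on the graph of $g_c+e$.

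### 7.1 There is at most one exceptional element

For $x\in K$, let $I(x)$ be its cylinder of generation $p$. Define the *heavy set*
$$\Omega_p(u)=\Big\{x\in K:\ \mu_{I(x)}\{x':\operatorname{dist}(u(x')-u(x),\ell\mathbb Z)\le\delta\}\ge\frac{\log p}{p}\Big\}.$$
On each cylinder $I$ it has two properties.

* **(a)** The values of $u$ on $I\cap\Omega_p(u)$ lie in at most $4p/\log p$ arcs. To see this, take a maximal set of such values with mutual distances greater than $2\delta$ modulo $\ell$.
* **(b)** For every arc $J$, we have $\mu_I(\{u\in J\}\setminus\Omega_p(u))\le p^{-1}\log p$.

**Lemma 5.** *For each $g\in\mathcal C$ there are $e_0\in E$, an infinite set $B\subset A$, and Borel sets $S_p\subset K$ such that, along $B$:*

* *$1_{S_p}$ converges weakly in $L^2(\mu_0)$ to some $\phi\ne0$;*
* *$\mu_0(S_p\cap\Omega_p(g+e_0+e))\to0$ uniformly for $e\in\mathcal E_k$, for every $k$.*

*Proof.* If $\mu_0(\Omega_p(g+e))\to0$ along $A$, uniformly on f-compact subsets of $E$, take $e_0=0$ and $S_p=K$.

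Otherwise there is a sequence $e_p$ in an f-compact set such that the sets $S_p=\Omega_p(g+e_p)$ have measure bounded below. Pass to a subsequence along which $e_p\to e_0$ and $1_{S_p}$ converges weakly. For large $p$ and $e\in\mathcal E_k$, the differences $e_0+e-e_p$ lie in one f-compact subset of $E\setminus\{0\}$. By (a), on $I\cap S_p\cap\Omega_p(g+e_0+e)$ such a difference takes values in $O(p^2/\log^2p)$ arcs. By (4), this set has $\mu_I$-measure $o(1/\log p)$, uniformly in $I$ and $e$. ∎

Apply the lemma to $g=g_c$. Put $\nu_0=1_{\{\phi\ge\eta\}}\mu_0$, with $\eta>0$ so small that $\nu_0\ne0$. Fix $1<\tau_k<\sigma_k<s$ with $\tau_k\uparrow s$. By (5) and Frostman's lemma, for each $k\ge1$ there is a nonzero finite measure $\nu_k$ on $[0,1]$ whose lift to the graph of $g_c+e_0$ gives mass at most $r^{\sigma_k}$ to open balls of radius $r$. It follows that $\nu_k$ is $(\sigma_k-1)$-Frostman, with a constant controlled by $\|g_c+e_0\|$.

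The conditions on $(c,e_0,B,(S_p),\phi,\eta,(\nu_k))$ are Borel, when $S_p$ is identified with $1_{S_p}\in L^2(\mu_0)$. Only the uniform convergence needs comment. The set $\{(u,x):x\in\Omega_p(u)\}$ is closed, so $(u,S)\mapsto\mu_0(S\cap\Omega_p(u))$ is upper semicontinuous. Taking the supremum over translates of $u$ by the compact set $\mathcal E_k$ preserves this property.

By the Jankov–von Neumann theorem [Ke, 18.1], the data can be chosen as a Baire measurable function of $c$. This function is continuous on a comeagre set, hence on a subcube. Restrict to that subcube and replace $g_c$ by $g_c+e_0(c)$, which does not affect catching. **We may thus assume that $e_0=0$ and that each $c\mapsto\nu_k(c)$ is weakly continuous.**

### 7.2 Tubes and requirements

For a probability measure $\pi$ on the plane, put
$$\Theta_{\tau,M}(\pi)=\sup\Big(\pi\big(\textstyle\bigcup_i B_i\big)-M\sum_i r_i^\tau\Big),$$
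the supremum being over finite families of open balls $B_i$ with radii $r_i$, including the empty family.

Call a sequence of probability measures $\pi_n$ *$\sigma$-diffuse* if, after discarding parts of mass $o(1)$, the measures are $\sigma$-Frostman with a common constant.

**Lemma 6.** *If $\pi_n\to\pi$ weakly and $(\pi_n)$ is $\sigma$-diffuse for some $\sigma>\tau$, then $\limsup\Theta_{\tau,M}(\pi_n)\le\Theta_{\tau,M}(\pi)$.*

*Proof.* Only families with $M\sum r_i^\tau\le1$ matter. Fix $\rho>0$. The balls of radius less than $\rho$ together have $\pi_n$-mass at most $o(1)+C\rho^{\sigma-\tau}$.

Let $\varepsilon_n\to0$ exceed the Prokhorov distance from $\pi_n$ to $\pi$, and increase the radii of the remaining balls by $\varepsilon_n$. The $\pi$-mass of the enlarged union is at least the $\pi_n$-mass of the original union minus $\varepsilon_n$. The penalty term grows by at most $(1+\varepsilon_n/\rho)^\tau-1$. Let $n\to\infty$, and then $\rho\to0$. ∎

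A *requirement* $(\mathcal K,\tau,M,\nu)$ consists of an f-compact set $\mathcal K$ of pairs $(\Lambda,e)$ with $\Lambda\ne0$, numbers $\tau\in(1,s)$ and $M>0$, and a nonzero *base measure* $\nu$ on $[0,1]$ that is $\gamma$-Frostman for some $\gamma\in(\tau-1,d)$.

A family of random vectors $Y(x)\in\mathbb R^2$ *meets* the requirement if there is a probability measure $\mu$ with bounded density with respect to $\nu$ such that
$$\sup_{(\Lambda,e)\in\mathcal K}\Theta_{\tau,M}\big(\text{law of }(x,\Lambda Y(x)+e(x))\big)<\tfrac12 .$$
Here $x$ has law $\mu$ and is independent of all other randomness. We call $\mu$ a *witness*.

By Lemma 6 and compactness of $\mathcal K$, a requirement survives small changes of $Y$ and $\mu$, provided the laws converge weakly and are $\sigma$-diffuse for some $\sigma>\tau$, uniformly over $\mathcal K$. We refer to this as **stability**. Diffuseness is automatic when the witnesses are uniformly $\gamma$-Frostman with $\gamma>\tau-1$, and the second coordinate has uniformly bounded density given $x$.

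A *tube* is a pair of Lipschitz maps $f:[0,1]\to\mathbb R^2$ and $a:[0,1]\to(0,\infty)$. We identify it with $\{F\in\mathcal C^2:|F-f|\le a\}$. Let $U,U'$ be independent and uniform in the disc of radius $1/2$. The tube *meets* a requirement if
$$Y(x)=f(x)+a(x)U$$
does. Two facts follow directly.

* **(T1)** Given a tube and $\mathcal K,\tau,\nu$, the requirement is met for all large $M$. Indeed, with the normalization of $\nu$ as witness, the laws are uniformly $\tau$-Frostman.
* **(T2)** Suppose that nested tubes with $\sup a\to0$ shrink to $F$, and that all of them meet a requirement. Then $\mathcal H^\tau_\infty(G_{\Lambda F+e})\ge1/(2M)$ for $(\Lambda,e)\in\mathcal K$. Indeed, a finite open cover of the graph has full mass for the law associated with a sufficiently late tube.

The next lemma is the standard approximation of Young measures by functions.

**Lemma 7.** *Let $(f,a)$ be a tube. Let $\xi(x)$ be random vectors with laws weakly continuous in $x$ and with $|\xi-f|\le\frac23a$. Let $0<a'\le a/4$ be Lipschitz. Suppose $\xi+a'U'$ meets finitely many requirements. Then there are Lipschitz maps $f_n$ such that:*

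1. *for large $n$, the pair $(f_n,a')$ is a subtube meeting these requirements;*
2. *$(x,f_n(x))\to(x,\xi(x))$ in law, for $x$ distributed according to any of finitely many prescribed nonatomic probability measures;*
3. *outside finitely many intervals $J$ with $\sum|J|^{1/n}<1/n$, the value $f_n(x)$ belongs to the support of $\xi(x')$ for some $x'$ with $|x-x'|\le1/n$.*

*Proof.* Include the witnesses among the prescribed measures. On each $[j/n,(j+1)/n)$, give $f_n$ a constant value sampled independently from the law of $\xi(j/n)$.

For a continuous test function $\psi$ and a nonatomic $\mu$, the integral $\int\psi(x,f_n(x))\,d\mu$ has mean tending to $\int\mathbb E\psi(x,\xi(x))\,d\mu$ and variance tending to zero. So we can fix samples for which part 2 holds. Interpolating linearly across the jumps on sufficiently short intervals preserves part 2 and gives part 3.

Since $|f_n-f|\le\frac23a+o(1)$, we obtain subtubes. Part 1 follows by stability. ∎

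**Lemma 8.** *Let $\mu$ be a $\gamma$-Frostman probability measure on $[0,1]$, and let $0<\beta<\gamma<d$. There are uniformly $\beta$-Frostman probability measures $\mu_n\to\mu$, each with bounded density with respect to $\mu$, carried by finite unions of intervals $J$ with $\sum|J|^d\to0$.*

*Proof.* Use half-open dyadic intervals, and fix $C$ with $\mu(J)\le C|J|^\beta$ for all of them. Call $J$ *full* if it carries a probability measure $\lambda_J$, with bounded $\mu$-density, such that $\lambda_J(J')\le(|J'|/|J|)^\beta$ for all dyadic $J'\subset J$.

If $\mu(X)>0$, the ratio $\mu(X\cap J)/|J|^\beta$ attains a positive maximum over $|J|\le2^{-n}$, because $\beta<\gamma$. A maximizing interval is full and meets $X$. Hence the maximal full intervals of length at most $2^{-n}$ cover $\mu$-almost everything. Take finitely many of them, $J_1,J_2,\dots$ from left to right, covering mass at least $1-1/n$.

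Process them in order. Select $J_i$, and give it the measure $C|J_i|^\beta\lambda_{J_i}$, exactly when the mass selected so far is less than $\mu(J_1\cup\dots\cup J_i)$. After each step, the selected mass minus the processed $\mu$-mass is nonnegative. Just after $J_i$ is selected, this surplus is less than $C|J_i|^\beta$.

It follows that the resulting measures converge weakly to $\mu$. A dyadic interval $J$ inside some $J_i$ has mass at most $C|J|^\beta$. Any other dyadic $J$ has mass at most $\mu(J)+C|J|^\beta$. Finally, the selected intervals satisfy $\sum|J_i|^d=O(2^{-n(d-\beta)})$. Normalize. ∎

### 7.3 The construction

We start with any tube. At all times we keep a tube that meets a finite list of requirements. Stage $k$ has five steps.

**Step 1: new requirements.** Using (T1), add the following requirements, all with exponent $\tau_k$ and one large constant $M_k$:

* the *free* requirement, with base $\mu_0$, on the set of $(\Lambda,e)\in\mathcal K_k$ such that $|\Lambda_2-t\Lambda_1|\ge1/k$ for all current labels $t$;
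* for each marked pair $(c,t)$, one on $\{(L_t,0)\}$ with base $\nu_k(c)$, and one on $\{L_t\}\times\mathcal E_k$ with base $\nu_0(c)$.

By (Z), we ensure that no $\Lambda$ in a free requirement is a multiple of any $L_t$ with $t\in\mathcal T$.

**Step 2: the upper bound.** We pass to a subtube in which every $F$ satisfies
$$\mathcal H^{s+1/k}_\infty(G_{\Lambda F+e})<2/k\qquad((\Lambda,e)\in\mathcal K_k).\tag{9}$$
Since $f$ is Lipschitz, $\dim_H(\Lambda f+e)\le s$. By compactness, there is $\varepsilon>0$ such that the $\varepsilon$-neighbourhood of each graph $G_{\Lambda f+e}$, with $(\Lambda,e)\in\mathcal K_k$, has content less than $1/k$.

By Lemma 8 and stability, we may replace all witnesses by ones carried by finitely many intervals $J$ with $\sum|J|^d$ arbitrarily small. Keep $a$ unchanged on these intervals, and reduce it below $\varepsilon/k$ outside their concentric triples. The requirements are unaffected. The part of any relevant graph above the triples has content $O(\sum|J|^d)$. This gives (9).

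**Step 3: preserving (4).** Define $\Gamma_p$ for random functions by averaging also over $U$. We claim that $\Gamma_p(\Lambda Y+e)=o(p^{-2}\log p)$ along $A$, uniformly on $\mathcal K_k$.

If $|\Lambda|\ge1/(2k)$, then $\Lambda Y+e$ has bounded range and bounded density given $x$. Hence $\Gamma_p=O(\delta/\ell)=O(p^{-2})$. Otherwise $\|e\|\ge1/(2k)$. For fixed $U$, the function $\Lambda Y$ varies by $O(2^{-p})<\delta$ on cylinders of generation $p$. So $\Gamma_p(\Lambda Y+e)\le3\Gamma_p(e)$, and (4) applies.

Choose $p=p_k\in A$, larger than all earlier choices, so that these quantities are less than $k^{-1}p^{-2}\log p$. By stability, $Y+a'U'$ meets all requirements for a small constant $a'\le\delta/k$. Apply Lemma 7 with $\xi=Y$, prescribing the measures $\mu_I$.

Arcs are closed and form a compact family. By the portmanteau theorem, for large $n$ the same strict bound holds for $\Gamma_p(\Lambda f_n+e)$ on $\mathcal K_k$. Every $F$ in the new tube therefore satisfies
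$$\Gamma_{p_k}(\Lambda F+e)\le3k^{-1}p_k^{-2}\log p_k\qquad((\Lambda,e)\in\mathcal K_k).\tag{10}$$

**Step 4: catching.** Fix, once and for all, $s_0$ with $\max\{1,s-\frac13\}<s_0<s$ and an integer $q\ge1$ with $q(s_0-1)>\frac23$.

Treat each marked pair $(c,t)$ in turn. Write $g=g_c$ and $L=L_t$, and let $B,S_p,\phi$ be the data of Lemma 5 for $c$. Constants below may depend on the current tube and requirements, but not on $p\in B$.

We use the Erdős–Turán Sidon set [ET]
$$\Sigma=\{2pj+(j^2\bmod p):0\le j<p\}\subset[0,2p^2).$$
Each nonzero integer has at most one representation as a difference of two of its elements. The same is therefore true of each nonzero residue modulo $4p^2$.

Let $\zeta$ be uniform on $\Sigma$ and independent of everything else. Put $\kappa=\lfloor(LY-g)/\ell\rfloor$. Define $\xi_p$ by giving it the same second coordinate as $Y$ and requiring
$$L\xi_p=g+\ell\kappa+\delta\zeta .$$
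Then $|\xi_p-Y|\le\ell$. The law of $\xi_p(x)$ is continuous in $x$, because $LY(x)$ has no atoms. Given $x$, each value of $\kappa$ has probability $O(\ell)$, and $\kappa$ ranges over a fixed set of $O(1/\ell)$ integers. Put
$$a_p(x)=\max\{\delta^q,\ \delta-\operatorname{dist}(x,K)\}.$$

*Claim. For large $p\in B$, the family $\xi_p+a_pU'$ meets all current requirements.*

Write $X=\Lambda(\xi_p+a_pU')+e$. It differs from $\Lambda Y+e$ by $O(\ell)$. By stability, it suffices to find witnesses converging to the old ones for which the laws of $(x,X)$ are diffuse. There are three kinds of requirement.

*(i) No $\Lambda$ in the requirement is a multiple of $L$.* Write $\Lambda y=\Lambda_1Ly+by_2$, where $|b|$ is bounded below. Given $x,\zeta,U'$, the variable $X$ is a function of $LY$ plus $bY_2$. The pair $(LY,Y_2)$ has bounded density and bounded range. So $X$ has bounded density given $x$, and the old witness works.

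*(ii) The requirement is on $\{(L,0)\}$, with base $\nu_j(c)$.* Here
$$X=g(x)+\ell\kappa+\delta\zeta+a_p(x)LU'.$$
The lift of the witness to $G_g$ is $\sigma_j$-Frostman. By the bound on the distribution of $\kappa$, the law of $(x,X)$ is at most a constant times an average of images of this lift under maps
$$(x,y)\mapsto(x,\ y+y_0+va_p(x)),\qquad|v|\le1.$$
These maps are uniformly bi-Lipschitz. So the laws are uniformly $\sigma_j$-Frostman, and the old witness works.

*(iii) The requirement is on $\{L\}\times\mathcal E_j$, with base $\nu_0(c)$.* Replace the witness $\mu$ by the normalization $\mu_p$ of $\phi^{-1}1_{S_p}\mu$. Since $\phi$ is bounded below $\nu_0(c)$-almost everywhere, we have $\mu_p\to\mu$ and $\mu_p\le C1_{S_p}\nu_0(c)$.

Put $u=g+e$. On $K$ we have $X=u+\ell\kappa+\delta\zeta+\delta LU'$. First discard the points $x\in\Omega_p(u)$. By Lemma 5, they have $\mu_p$-mass $o(1)$.

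For a cylinder $I$ of generation $p$, let $x$ be distributed according to the restriction of $\mu_I$ to $I\setminus\Omega_p(u)$, which has mass at most one. Let $\psi_I$ be the resulting density of $X$. On $\mathbb Z/4p^2\mathbb Z$, let $m$ be the resulting distribution of $\lfloor u/\delta\rfloor$, and let $\omega$ be the uniform distribution on $\Sigma$. Property (b) and the Sidon property give
$$\|m*\omega\|_2^2\le p^{-1}\|m\|_2^2+p^{-2}\|m\|_1^2\le2p^{-2}\log p .$$
The variable $\delta LU'$ is bounded by $\delta$ and has density $O(1/\delta)$. Each value of $\kappa$ has conditional probability $O(\ell)$. Hence
$$\psi_I(y)\le C\frac{\ell}{\delta}\sum_{|i|\le1}(m*\omega)(\lfloor y/\delta\rfloor+i).$$
The support of $\psi_I$ meets $O(1/\ell)$ periods, so
$$\int\psi_I^2\le C\frac\ell\delta\|m*\omega\|_2^2\le C'\log p .$$
Now discard the points $(x,y)$ with $\psi_{I(x)}(y)>\log^2p$. By Markov's inequality and $\mu_p\le C\mu_0$, this costs mass $O(1/\log p)$.

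What remains of the law gives a ball of radius $r$, centred at $(x_0,y_0)$, mass at most
$$Cr\,\mu_0([x_0-2r,x_0+2r])\cdot\begin{cases}1,&r\ge\ell,\\ \log^2p,&2^{-p}\le r<\ell,\\ p^3,&r<2^{-p}.\end{cases}$$
The three cases use, respectively, the bounded density of $LY$, the bound on $\psi_I$, and the density of $\delta LU'$. In each case the last factor is $O(\log^3(2+1/r))$. So the laws are $\sigma$-diffuse for every $\sigma<s$. This proves the claim.

Apply Lemma 7 to $\xi_p$ and $a_p$. Let $n$ be large, let $x$ lie outside the exceptional intervals, and let $|y-f_n(x)|\le a_p(x)$. Then $Ly-g(x)$ is within $3a_p(x)$ of $\ell\mathbb Z+\delta\Sigma$. This set has $O(p^2)=O(\delta^{-2/3})$ points in the relevant bounded range.

Cover the $\delta$-neighbourhood of $K$ by $\delta^{-d-o(1)}$ intervals of length $\delta$, and the rest of $[0,1]$ by intervals of length $\delta^q$. We find that the compact set
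$$\{(x,L_ty-g_c(x)):|y-f_n(x)|\le a_p(x)\}$$
has $s_0$-dimensional content at most
$$C\delta^{-2/3}\big(\delta^{s_0-d-o(1)}+\delta^{q(s_0-1)}\big)+C/n,$$
where the last term accounts for the exceptional intervals. This is less than $1/k$ if $p$, and then $n$, are large.

Take $(f_n,a_p)$ as the new tube. For this fixed tube, the content bound is an open condition on $(c,t)$. After treating all marked pairs, we use (Z) to ensure that every $F$ in the current tube satisfies
$$\mathcal H^{s_0}_\infty(G_{L_tF-g_c})<1/k\qquad((c,t)\in\mathcal Z).\tag{11}$$

**Step 5: splitting.** Each new pair $(c',t')$ inherits the requirements of its parent $(c,t)$, with $L_{t'}$ and $\nu_j(c')$ in place of $L_t$ and $\nu_j(c)$. The exponents and constants are unchanged.

These requirements are met if the displacement is small. Indeed, let $\rho\,\nu_j(c)$ be a witness. Since $\Theta_{\tau,M}$ is Lipschitz for total variation, we may take $\rho$ continuous. As $c'\to c$, the normalizations of $\rho\,\nu_j(c')$ converge weakly to this witness and are uniformly Frostman. Stability applies.

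### 7.4 Conclusion

The tubes are nested, and their radii tend to zero by Step 3. Let $F$ be their common element. By (9), $\dim_H(\Lambda F+e)\le s$ for all $\Lambda$ and $e$.

If $\Lambda\ne0$ is not a multiple of any $L_t$ with $t\in\mathcal T$, then $(\Lambda,e)$ belongs to the free requirement of every sufficiently late stage. By (T2), $\dim_H(\Lambda F+e)\ge s$.

For every label $t$, every $k$, and every $e\in\mathcal E_k\cup\{0\}$, (T2) gives
$$\mathcal H^{\tau_k}_\infty(G_{L_tF+e})\ge\frac1{2M_k}.$$
By upper semicontinuity of the content, this holds for all $t\in\mathcal T$. Letting $k\to\infty$ completes the proof of (F1).

By (11), $\dim_H(L_tF-g_c)\le s_0<s$ on $\mathcal Z$, which is (F2). By (10), the space $E'=E\oplus\operatorname{span}\{F_1,F_2\}$ satisfies (4) along $A'=\{p_k:k\ge1\}$. This completes the proof of Proposition 4, and hence of Theorem 3. ∎

**Remaining questions.** We do not know whether Theorem 2 holds for lower box dimension when $E$ is infinite-dimensional. We also do not know whether the least dimensions of maximal subspaces lying in $H_s$ and in $\underline B_s$ can consistently differ.
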